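\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[The second order limit of some nonlocal energies]{A short proof of the second order limit of~some~nonlocal~energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambolle, Novaga, and Pagliari proved compactness and $\Gamma$-convergence
for the rate functionals associated with nonlocal energies of Bourgain--Brezis--Mironescu type.
We give a short proof of their theorem by writing the rate functional
as a weighted $L^2$ norm of a Fourier multiplier applied to the function.
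The argument uses neither slicing nor mollification,
and it covers every nonnegative, nonzero, integrable kernel with finite second moment.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is about the speed at which the nonlocal energies
\[
\F_h(u)\coloneqq\int_{\Rd}\int_{\Rd}K_h(y-x)\,f\left(\frac{|u(y)-u(x)|}{|y-x|}\right)dy\,dx
\]
approach, as $h\searrow0$, their local counterpart
\[
\F_0(u)\coloneqq\int_{\Rd}\int_{\Rd}K(z)\,f(|\partial_\nu u(x)|)\,dz\,dx .
\]
The kernel $K\ge0$ is integrable and has finite second moment, $K_h(z)\coloneqq h^{-d}K(z/h)$,
and $f$ is a convex $C^2$ function with $f(0)=f'(0)=0$.
Throughout, $\nu$ stands for the direction $z/|z|$, and we write
$\partial_\nu u\coloneqq\nabla u\cdot\nu$ and $\partial^2_\nu u\coloneqq\nabla^2u\,\nu\cdot\nu$.

The study of such limits began with Bourgain, Brezis, and Mironescu \cite{BBM},
who treated radial kernels and $f(t)=t^p$.
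Ponce \cite{P} allowed for convex integrands and nonradial kernels,
and he obtained $\Gamma$-convergence as well (see \cite{B} for this notion).
Sharp conditions on the kernels were found more recently in \cite{DDP,GS}.

The next term in the expansion is described by the rate functionals
\begin{equation}\label{eq:rate}
\E_h(u)=\frac{\F_0(u)-\F_h(u)}{h^2}.
\end{equation}
For strongly convex $f$, and for functions vanishing outside a bounded Lipschitz set,
Chambolle, Novaga, and Pagliari \cite[Theorem~2]{CNP} showed that families with bounded $\E_h$
have subsequences converging in $H^1(\Rd)$, and they identified the $\Gamma$-limit of $\{\E_h\}$ as
\begin{equation}\label{eq:E0}
\E_0(u)\coloneqq
\begin{cases}
\displaystyle\frac1{24}\int_{\Rd}\int_{\Rd}K(z)|z|^2f''(|\partial_\nu u(x)|)\,|\partial_\nu^2u(x)|^2\,dz\,dx
&\text{if }u\in H^2(\Rd),\\[1ex]
+\infty&\text{otherwise}.
\end{cases}
\end{equation}
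In their upper bound, either $f''$ is bounded or $u$ is Lipschitz.
The only proof we know of is the original one, which also appears in \cite{Pa}.
It first establishes a one-dimensional $\Gamma$-convergence theorem and then transfers it to $\Rd$ by slicing.
Its longest step is compactness. There, an effective kernel is bounded from below, the functions are mollified,
and increments of the full gradient are reconstructed from their longitudinal components.
That step requires $K$ to be bounded away from zero on a thick enough annulus.

We prove the whole of this result, Theorem~\ref{thm:main} below, without any of these constructions.
The annulus condition, the evenness of $K$, and the regularity of the domain turn out to be unnecessary,
and the recovery families can be taken constant.

Several ingredients come from earlier work.
Expanding the defect in Jensen's inequality by Taylor's formula is the starting point of \cite[Lemma~1]{CNP} in dimension one.
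The inequality $a^2\ge2ab-b^2$, which gives our lower limit, is used there too, and
our use of it is an elementary case of strong--weak lower semicontinuity \cite{I}.
Peletier, Planqu\'e, and R\"oger \cite{PPR} obtained a pointwise limit and a regularity criterion
for the analogous defect of convolutions, the latter by comparison with the quadratic case.
The Fourier transform is a familiar tool for quadratic nonlocal energies, see e.g.\ \cite{DDP}.
In particular, Kubin, Pagliari, and Tribuzio \cite{KPT} use it to describe the domain
of the second order limit of the Gagliardo seminorms,
and their multiplier is built from the function $\tau^2\omega(\tau)$, with $\omega$ as in \eqref{eq:omega} below.
Deducing compactness from uniformly small Fourier tails is the idea of Pego's criterion \cite{Pe}.

Our observation is that one Fourier multiplier governs all the assertions of the theorem, even when $f$ is not quadratic.
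In Section~\ref{sec:fd} we write
\[
\E_h(u)=\int\lambda_h[u]\,|W_hu|^2\,d\mu ,
\]
where $W_h$ is a linear, translation invariant operator, and the nonlinearity is confined to the weight $\lambda_h[u]$.
In Section~\ref{sec:main} we read the theorem off the symbol of $W_h$:
its upper bound gives the pointwise limit, its lower bound gives compactness,
and its pointwise convergence gives the lower limit inequality.

\section{The rate functionals as weighted squares}\label{sec:fd}

Let $d\geq1$. From now on, $K\colon\Rd\to[0,+\infty)$ is a measurable function with
\begin{equation}\label{eq:K}
0<\int_{\Rd}K(z)(1+|z|^2)\,dz<+\infty,
\end{equation}
and $f\colon[0,+\infty)\to[0,+\infty)$ is a $C^2$ function with
\begin{equation}\label{eq:f}
f(0)=f'(0)=0\qquad\text{and}\qquad f''\ge\gamma\quad\text{for some }\gamma>0 .
\end{equation}
Then $g(t)\coloneqq f(|t|)$ belongs to $C^2(\R)$, and $g''(t)=f''(|t|)\geq\gamma$.

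If $u\in H^1(\Rd)$ and $h>0$, for a.e.\ $(x,z)$ we have
\begin{equation}\label{eq:D}
D_hu(x,z)\coloneqq\frac{u(x+hz)-u(x)}{h|z|}=\int_0^1\partial_\nu u(x+shz)\,ds .
\end{equation}
Since $\F_0(u)$ and $\F_h(u)$ may both be infinite, we take as the precise meaning of \eqref{eq:rate} the formula
\begin{equation}\label{eq:Eh}
\E_h(u)\coloneqq\frac1{h^2}\int_{\Rd}\int_{\Rd}K(z)
\left[\int_0^1g\big(\partial_\nu u(x+shz)\big)\,ds-g\big(D_hu(x,z)\big)\right]dx\,dz ,
\end{equation}
which is also how $\E_h$ is computed, line by line, in \cite[Lemmas~1 and~3]{CNP}.
The bracket is nonnegative by Jensen's inequality.
Tonelli's Theorem and a translation in $x$ give $\F_h(u)+h^2\E_h(u)=\F_0(u)$,
so \eqref{eq:Eh} agrees with \eqref{eq:rate} whenever the latter is defined.

We work on $\Rd\times\Rd\times(0,1)$, endowed with the measure
\[
d\mu\coloneqq K(z)\,dx\,dz\,ds .
\]
For $u\in H^1(\Rd)$ and $h>0$, we consider the rescaled error of an off-centered finite difference,
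\begin{equation}\label{eq:W}
W_hu(x,z,s)\coloneqq\frac{\partial_\nu u(x)-D_hu(x-shz,z)}{h}.
\end{equation}
For $u\in H^2(\Rd)$ we also set $W_0u(x,z,s)\coloneqq(s-\frac12)|z|\,\partial_\nu^2u(x)$.
By \eqref{eq:K}, these functions belong to $L^2(\mu)$, and so does $\partial_\nu u$.
Lastly, for $h\ge0$ we introduce the weight
\[
\lambda_h[u]\coloneqq\Lambda(\partial_\nu u,\,hW_hu),
\qquad\text{where}\quad
\Lambda(p,r)\coloneqq\int_0^1\theta\,g''(p-\theta r)\,d\theta .
\]
The function $\Lambda$ is continuous, $\Lambda\ge\gamma/2$, and $\Lambda(p,0)=g''(p)/2$.

\begin{lemma}[Representation]\label{lem:rep}
If $h>0$ and $u\in H^1(\Rd)$, or if $h=0$ and $u\in H^2(\Rd)$, then
\begin{equation}\label{eq:rep}
\E_h(u)=\int\lambda_h[u]\,|W_hu|^2\,d\mu\ \ge\ \frac\gamma2\,\|W_hu\|^2_{L^2(\mu)} .
\end{equation}
\end{lemma}

\begin{proof}
The inequality holds because $\Lambda\ge\gamma/2$.
For $h=0$, the equality follows from $\int_0^1(s-\frac12)^2ds=\frac1{12}$.
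For $h>0$, we apply Taylor's formula
\[
g(p)-g(q)=g'(q)(p-q)+\Lambda(p,p-q)\,(p-q)^2
\]
with $p=\partial_\nu u(x+shz)$ and $q=D_hu(x,z)$, so that $p-q=hW_hu(x+shz,z,s)$.
When we integrate in $s$, the linear term drops out by \eqref{eq:D}.
Hence the bracket in \eqref{eq:Eh} equals
\[
h^2\int_0^1\big(\lambda_h[u]\,|W_hu|^2\big)(x+shz,z,s)\,ds .
\]
Tonelli's Theorem and the change of variable $x+shz\mapsto x$ yield \eqref{eq:rep}.
\end{proof}

We denote by a hat the unitary Fourier transform in the variable $x$.
By Plancherel's Theorem it acts unitarily on $L^2(\mu)$, with $\xi$ taking the place of $x$.

\begin{lemma}[The symbol]\label{lem:symbol}
For $h$ and $u$ as in Lemma~\ref{lem:rep}, we have $\widehat{W_hu}=\sigma_h\widehat u$,
where the functions $\sigma_h(\xi,z,s)$ do not depend on $u$ and satisfy
\begin{equation}\label{eq:upper}
|\sigma_h|\le|z||\xi|^2,\qquad \lim_{h\searrow0}\sigma_h=\sigma_0\quad\text{pointwise}.
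\end{equation}
Moreover, there is a constant $c=c(K)>0$ such that
\begin{equation}\label{eq:lower}
\int_{\Rd}K(z)\int_0^1|\sigma_h|^2\,ds\,dz\ge c\,|\xi|^2\min\{|\xi|^2,h^{-2}\}
\qquad\text{for all }\xi\in\Rd,\ h>0 .
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:D}, \eqref{eq:W}, and the definition of $W_0$, we find
\[
\sigma_h=i(\xi\cdot\nu)\int_0^1\frac{1-e^{i(t-s)h\,\xi\cdot z}}{h}\,dt\quad(h>0),
\qquad
\sigma_0=\Big(\frac12-s\Big)(\xi\cdot\nu)(\xi\cdot z).
\]
Thus \eqref{eq:upper} follows from $|1-e^{i\tau}|\le|\tau|$ and $1-e^{i\tau}=-i\tau+O(\tau^2)$.

Expanding the square, we get $\int_0^1|\sigma_h|^2ds=h^{-2}(\xi\cdot\nu)^2\,\omega(h\,\xi\cdot z)$, with
\begin{equation}\label{eq:omega}
\omega(\tau)\coloneqq1-\left|\int_0^1e^{it\tau}dt\right|^2=1-\frac{\sin^2(\tau/2)}{(\tau/2)^2}.
\end{equation}
The function $\omega$ is continuous, it is positive for $\tau\ne0$, it behaves like $\tau^2/12$ near $0$, and it tends to $1$ at infinity.
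Therefore $\omega(\tau)\ge c_0\min\{\tau^2,1\}$ for some $c_0>0$.
We write $\xi=|\xi|\eta$ with $|\eta|=1$ and use that $\min\{ab,1\}\ge\min\{a,1\}\min\{b,1\}$ for $a,b\ge0$.
It follows that the left-hand side of \eqref{eq:lower} is at least
\[
c_0\,|\xi|^2\min\{|\xi|^2,h^{-2}\}\int_{\Rd}K(z)\,(\eta\cdot\nu)^2\min\{(\eta\cdot z)^2,1\}\,dz .
\]
The last integral is continuous in $\eta$ by dominated convergence.
It is positive, because hyperplanes are negligible and the set $\{K>0\}$ is not.
So it has a positive minimum on the unit sphere, and \eqref{eq:lower} is proved.
\end{proof}

\section{Compactness and $\Gamma$-limit}\label{sec:main}

Let $\Omega\subset\Rd$ be a bounded open set, and let
\[
X\coloneqq\{u\in H^1(\Rd):u=0\text{ a.e. in }\Rd\setminus\Omega\}.
\]
The hypotheses of \cite[Theorem~2]{CNP} imply \eqref{eq:K} and \eqref{eq:f},
so that theorem is contained in the following one.

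\begin{thm}\label{thm:main}
Assume \eqref{eq:K} and \eqref{eq:f}.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{it:cpt} If $\{u_h\}\subset X$ and $\E_h(u_h)\le M$ for some $M>0$,
then there are $h_\ell\searrow0$ and $u\in X\cap H^2(\Rd)$ such that $u_{h_\ell}\to u$ in $H^1(\Rd)$.
\item\label{it:liminf} If $\{u_h\}\subset X$ converges to $u\in X$ in $H^1(\Rd)$, then
\[
\E_0(u)\le\liminf_{h\searrow0}\E_h(u_h).
\]
\item\label{it:limsup} Let $u\in X$, and suppose that \textup{(a)} $u\in W^{1,\infty}(\Rd)$, or \textup{(b)} $f''$ is bounded.
Then the constant family $u_h=u$ satisfies
\[
\limsup_{h\searrow0}\E_h(u_h)\le\E_0(u).
\]
\end{enumerate}
\end{thm}

Statement \ref{it:limsup} comes from Proposition~\ref{prop:point},
statement \ref{it:cpt} from Lemma~\ref{lem:cpt},
and statement \ref{it:liminf} is proved last.
We do not relabel subsequences.

\subsection{Pointwise limit}

\begin{prop}\label{prop:point}
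Let $u\in H^2(\Rd)$. If $u\in W^{1,\infty}(\Rd)$ or $f''$ is bounded, then $\E_h(u)\to\E_0(u)$ as $h\searrow0$.
\end{prop}

\begin{proof}
The function $|z||\xi|^2\widehat u$ belongs to $L^2(\mu)$.
By \eqref{eq:upper} and dominated convergence, $W_hu\to W_0u$ in $L^2(\mu)$, and in particular $hW_hu\to0$ in $L^2(\mu)$.
Since $\Lambda$ is continuous, any sequence $h\searrow0$ has a subsequence along which $\lambda_h[u]\to\lambda_0[u]$ $\mu$-a.e.

The weights $\lambda_h[u]$ are bounded by a constant $N$ independent of $h$.
This is clear if $f''$ is bounded.
If $u\in W^{1,\infty}(\Rd)$, it holds because $\partial_\nu u-\theta hW_hu$ is a convex combination
of $\partial_\nu u(x)$ and $D_hu(x-shz,z)$, so its modulus is at most $\|\nabla u\|_{L^\infty}$.
Lemma~\ref{lem:rep} now gives
\[
|\E_h(u)-\E_0(u)|\le N\int\big||W_hu|^2-|W_0u|^2\big|\,d\mu+\int\big|\lambda_h[u]-\lambda_0[u]\big|\,|W_0u|^2\,d\mu .
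\]
Along the subsequence both terms tend to $0$, the second by dominated convergence.
As the initial sequence was arbitrary, the proof is complete.
\end{proof}

\subsection{Compactness, lower limit, and proof of the theorem}

Combining \eqref{eq:rep} with \eqref{eq:lower}, we obtain
\begin{equation}\label{eq:coercive}
\E_h(u)\ge\frac{c\gamma}2\int_{\Rd}|\xi|^2\min\{|\xi|^2,h^{-2}\}\,|\widehat u(\xi)|^2\,d\xi
\qquad\text{for all }u\in H^1(\Rd),\ h>0 .
\end{equation}
Note that $X\subset H^1_0(B)$ for any open ball $B\supset\overline\Omega$.
Hence Poincar\'e's inequality $\|v\|^2_{L^2}\le C_\Omega\|\nabla v\|^2_{L^2}$ holds on $X$,
and by Rellich's Theorem $X$ embeds compactly in $L^2(\Rd)$.

\begin{lemma}[Compactness]\label{lem:cpt}
If $u_h\in X$ and $\E_h(u_h)\le M$ along a sequence $h\searrow0$,
then a subsequence converges in $H^1(\Rd)$ to some $u\in X\cap H^2(\Rd)$.
\end{lemma}

\begin{proof}
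Put $C\coloneqq2M/(c\gamma)$. For every $R>0$, \eqref{eq:coercive} gives the tail estimate
\begin{equation}\label{eq:tail}
\int_{\{|\xi|>R\}}|\xi|^2|\widehat u_h|^2\,d\xi\le C(R^{-2}+h^2),
\end{equation}
whence $\|\nabla u_h\|_{L^2}^2\le R^2\|u_h\|^2_{L^2}+C(R^{-2}+h^2)$.
Choosing $R^2=1/(2C_\Omega)$ and using Poincar\'e's inequality, we see that $\{u_h\}$ is bounded in $H^1(\Rd)$.
So, along a subsequence, $u_h\to u$ in $L^2(\Rd)$ for some $u\in X$, and $\widehat u_h\to\widehat u$ a.e.
Fatou's Lemma in \eqref{eq:coercive} yields
\begin{equation}\label{eq:H2}
\int_{\Rd}|\xi|^4|\widehat u|^2\,d\xi\le C,
\end{equation}
so $u\in H^2(\Rd)$.
Finally, we split the frequencies at an arbitrary $R>0$ and deduce from \eqref{eq:tail} and \eqref{eq:H2} that
\[
\|\nabla u_h-\nabla u\|^2_{L^2}\le R^2\|u_h-u\|^2_{L^2}+2C(R^{-2}+h^2)+2CR^{-2}.
\]
We conclude by letting $h\searrow0$ and then $R\to+\infty$.
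\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statement \ref{it:cpt} follows from Lemma~\ref{lem:cpt}.
Statement \ref{it:limsup} follows from Proposition~\ref{prop:point} if $u\in H^2(\Rd)$, and otherwise $\E_0(u)=+\infty$.

To prove \ref{it:liminf}, we may assume that the lower limit is finite,
and we pass to a sequence $h\searrow0$ along which $\E_h(u_h)$ is bounded and converges to it.
Then $u\in H^2(\Rd)$ by Lemma~\ref{lem:cpt}.
Set $w_h\coloneqq W_hu_h$ and $w_0\coloneqq W_0u$.
By \eqref{eq:rep}, $\{w_h\}$ is bounded in $L^2(\mu)$, so $hw_h\to0$ in $L^2(\mu)$.
We also have $\partial_\nu u_h\to\partial_\nu u$ in $L^2(\mu)$ and $\widehat u_h\to\widehat u$ in $L^2(\Rd)$.
Along a subsequence these three convergences hold almost everywhere.
The continuity of $\Lambda$ and \eqref{eq:upper} then give
\[
\lambda_h[u_h]\to\lambda_0[u]
\qquad\text{and}\qquad
\widehat w_h=\sigma_h\widehat u_h\to\sigma_0\widehat u=\widehat w_0
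\qquad\mu\text{-a.e.}
\]
A bounded sequence in $L^2(\mu)$ that converges a.e.\ converges weakly to the same limit.
Thus $\widehat w_h\rightharpoonup\widehat w_0$, that is, $w_h\rightharpoonup w_0$ in $L^2(\mu)$.

Fix $N>0$, and let $a_h\coloneqq\min\{\lambda_h[u_h],N\}$ and $a_0\coloneqq\min\{\lambda_0[u],N\}$.
By dominated convergence, $a_hw_0\to a_0w_0$ strongly in $L^2(\mu)$.
Using \eqref{eq:rep} and $w_h^2\ge2w_0w_h-w_0^2$, we get
\[
\E_h(u_h)\ge\int a_hw_h^2\,d\mu\ge\int a_hw_0\,(2w_h-w_0)\,d\mu\longrightarrow\int a_0w_0^2\,d\mu .
\]
As $N\to+\infty$, the last integral increases to $\int\lambda_0[u]\,w_0^2\,d\mu=\E_0(u)$, and \ref{it:liminf} follows.
\end{proof}

Two further statements of \cite{CNP} can be read off the same argument.

\begin{rmk}
If $u\in H^1(\Rd)$ and $\liminf_{h\searrow0}\E_h(u)<+\infty$, then $u\in H^2(\Rd)$ by \eqref{eq:coercive} and Fatou's Lemma.
When $f''$ is bounded, Proposition~\ref{prop:point} provides the converse.
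This is the regularity criterion of \cite{CNP}, here without any condition on the support of $u$.
\end{rmk}

\begin{rmk}
The boundedness of $\Omega$ is needed only for statement \ref{it:cpt}.
Indeed, the proof of \ref{it:liminf} invokes Lemma~\ref{lem:cpt} only to show that $u\in H^2(\Rd)$,
and this follows from \eqref{eq:coercive} and Fatou's Lemma alone.
Therefore \ref{it:liminf} and \ref{it:limsup} hold with $H^1(\Rd)$ in place of $X$.
\end{rmk}

\end{document}
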